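\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bounded generation and quasi-isometry]{Bounded generation is not a
quasi-isometry invariant of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F65; Secondary: 20F06, 20F69}
\keywords{Bounded generation; quasi-isometry; elementary amenable groups;
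small cancellation; lamplighter group}

\begin{abstract}
A group is boundedly generated if it is a product of finitely many cyclic
subgroups. We prove that this property is not invariant under quasi-isometry,
even among elementary amenable groups. More precisely, we construct two finitely
generated (locally finite)-by-cyclic groups with isomorphic Cayley graphs, one of
which is a product of \(41\) cyclic subgroups, while the other maps onto the
lamplighter group. Such pairs occur in continuum many quasi-isometry classes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, finitely generated groups are regarded as metric spaces by
means of their word metrics (see Section~\ref{sec:preliminaries} for our
conventions). A map \(f \colon G \to H\) between two such groups is a
\emph{quasi-isometry} if there is \(c \geq 1\) such that every point of \(H\) is
within distance \(c\) of \(f(G)\), and for all \(g,g' \in G\)
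\[
c^{-1} d(g,g') - c \leq d(f(g),f(g')) \leq c\, d(g,g') + c .
\]
A basic problem of geometric group theory is to decide which algebraic properties
are preserved by quasi-isometries. By Gromov's theorem on polynomial growth,
virtual nilpotence is preserved. On the other hand, Dyubina~\cite{Dyu} showed that
virtual solvability is not, and her examples are elementary amenable. We consider
the following property, which is shared by all finitely generated virtually
nilpotent groups.

\begin{definition}
A group \(G\) is \emph{boundedly generated} if there are
\(g_1, \dotsc, g_k \in G\) such that \(G = \gen{g_1} \gen{g_2} \dotsm \gen{g_k}\).
\end{definition}

The notion became prominent when Carter and Keller~\cite{CarKel} established it
for \(\mathrm{SL}_n(\ZZ)\), \(n \geq 3\), and it was later connected to the
congruence subgroup problem~\cite{PlaRap} and to property (T)~\cite{Sha}. Among
amenable groups, the standard examples are the finitely generated solvable minimax
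groups~\cite{Kro}. Pyber and Segal~\cite{PybSeg} proved that there are no other
examples among residually finite solvable groups. Boundedly generated groups of a
quite different nature, including infinite simple ones, were obtained by
Muranov~\cite{Mur}. His method is to enumerate the elements of the group under
construction and to impose, for each of them, a relation which puts it in the
required form.

We address the question of whether bounded generation is a quasi-isometry
invariant (see the open problems in~\cite[Chapter~25]{DruKap}), to which we know
of no answer in the literature. The classical examples tend to be too rigid to
yield a negative answer. Every group quasi-isometric to \(\mathrm{SL}_n(\ZZ)\)
with \(n \geq 3\), to a solvable Baumslag--Solitar group, or to a polycyclic group
is again boundedly generated, by the rigidity theorems of~\cite{Esk},
of~\cite{FarMos}, and of the recent preprint~\cite{OAI}, respectively. Changing
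the lamps in a wreath product, as in~\cite{Dyu}, does not help either, since a
wreath product \(A \wr B\) with \(A\) nontrivial and \(B\) infinite is never
boundedly generated~\cite{NikSur}.

We show that the answer is negative already for extensions of locally finite
groups by \(\ZZ\), hence for elementary amenable groups of Hirsch length one.
\emph{There are two finitely generated groups of this kind with isomorphic Cayley
graphs such that the first is a product of \(41\) cyclic subgroups, while the
second maps onto the lamplighter group \((\ZZ/2) \wr \ZZ\) and so is not
boundedly generated} (Theorem~\ref{thm:main}). The two groups are extensions of
the same quotient by the same module \(\bigoplus_\ZZ \ZZ/2\). The second extension
splits, which accounts for the lamplighter quotient. In the first one, every
configuration of lamps is the value of a word with a bounded number of syllables.
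The Cayley graph does not record the difference, because the path described by
such a word passes by all the lamps in question, and these can be switched one at
a time along the way.

Several ideas from earlier work enter the proof. That a nontrivial extension may
be quasi-isometrically trivial is well known for central extensions with finitely
generated kernel~\cite{Ger,NeuRee,FriSis}. In Section~\ref{sec:extensions} we
give a criterion of this type for the lamplighter module
(Proposition~\ref{prop:cayley}). To obtain bounded generation we impose one
relation for each element, as in~\cite{Mur}. Our relators have a fixed length in
an amalgamated product and carry an arbitrary parameter from the amalgamated
subgroup, a device which goes back to Shelah~\cite{She}. The main difficulty is to
stay among amenable groups while imposing them. This is dealt with in
Section~\ref{sec:amalgams}, where small cancellation theory is combined with the
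theorems of Wise~\cite{Wis} and Agol~\cite{Ago} to solve the relevant equation in
a \emph{finite} group (Proposition~\ref{prop:finite}). In
Section~\ref{sec:generic} we assemble the resulting finite groups into a locally
finite group with a shift automorphism, in the manner of the elementary amenable
examples of~\cite{OlsOsiSap}. There we prove the main theorem
(Subsection~\ref{sec:bg}) and show that the construction produces continuum many
quasi-isometry classes (Subsection~\ref{sec:classes},
Theorem~\ref{thm:continuum}).

\section{Preliminaries} \label{sec:preliminaries}

The \emph{Cayley graph} of a group \(G\) with respect to a finite generating set
\(S\) has vertex set \(G\) and an edge from \(g\) to \(gs\) for all \(g \in G\)
and \(s \in S\). The \emph{word metric} is the path metric of the underlying
undirected graph. Groups with isomorphic Cayley graphs are isometric, and in
particular quasi-isometric. We call a group \emph{(locally finite)-by-cyclic} if
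it has the form \(K \rtimes \ZZ\), where all finitely generated subgroups of \(K\)
are finite. Such a group is elementary amenable.

Bounded generation clearly passes to quotients, which gives the following
well-known obstruction.

\begin{lemma} \label{lem:lamplighter}
A group which maps onto \((\ZZ/p) \wr \ZZ\) for some prime \(p\) is not boundedly
generated.
\end{lemma}

\begin{proof}
Such a group maps onto \((\ZZ/p) \wr (\ZZ/m)\) for every \(m \geq 1\). The latter
has order \(mp^m\) and exponent dividing \(pm\). If it is a product of \(k\)
cyclic subgroups then \(mp^m \leq (pm)^k\), and for fixed \(k\) this fails when
\(m\) is large.
\end{proof}

Let \(\Gamma = A *_C A'\) be an amalgamated product. It acts on its Bass--Serre
tree \(T\), preserving the two types of vertices (see~\cite{Ser}). We denote by
\(e\) the base edge, so that \(e\) has stabilizer \(C\) and its endpoints have
stabilizers \(A\) and \(A'\). Every \(g \in \Gamma \setminus C\) has a
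\emph{normal form} \(g = u_1 \dotsm u_m\), whose letters lie alternately in
\(A \setminus C\) and \(A' \setminus C\). The number \(m\) depends only on \(g\).
It is called the \emph{length} of \(g\) and is denoted by \(|g|\), while the
elements of \(C\) are given length \(0\). The edges
\[
e, \ u_1 e, \ u_1u_2 e, \ \dotsc, \ u_1 \dotsm u_m e
\]
form a geodesic in \(T\). If \(m\) is even, then \(g\) is \emph{cyclically
reduced}. In this case it translates by \(m\) along a line, its \emph{axis}, which
passes through the displayed edges in the displayed order. If \(A\) and \(A'\) are
finite, then \(\Gamma\) is virtually free, hence residually finite.

We recall the terminology of small cancellation theory over amalgams
from~\cite[Section~V.11]{LynSch}. An element with normal form
\(u_1 \dotsm u_m\), \(m \geq 2\), is \emph{weakly cyclically reduced} if
\(u_m u_1 \notin C\). A set \(R\) of such elements is \emph{symmetrized} if it
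contains all weakly cyclically reduced conjugates of \(s^{\pm 1}\) whenever it
contains \(s\). A factorization \(s = pq\) is \emph{semi-reduced} if no letters
cancel when normal forms of \(p\) and \(q\) are concatenated. (The last letter of
\(p\) and the first letter of \(q\) may merge into a single letter outside \(C\).)
We call \(p\) a \emph{piece} if there are distinct \(s,s' \in R\) with
semi-reduced factorizations \(s = pq\) and \(s' = pq'\). The set \(R\) satisfies
\(C'(1/6)\) if all its elements have length greater than \(6\), and
\(|p| < |s|/6\) whenever \(s = pq \in R\) is semi-reduced and \(p\) is a piece.

\begin{theorem}[{\cite[Theorem~V.11.2]{LynSch}}] \label{thm:LS}
Let \(R\) be a symmetrized subset of \(A *_C A'\) which satisfies \(C'(1/6)\). If
\(g \neq 1\) belongs to the normal closure of \(R\), then \(|g| > |s|/2\) for some
\(s \in R\).
\end{theorem}

There is a parallel notion for a \(2\)-complex \(X\) obtained from a graph by
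attaching polygons along immersed closed paths. Consider the map to \(X\) from the
disjoint union of the boundary circles of the polygons. A \emph{piece} of \(X\) is
an immersed edge path which has two different lifts to this union. We say that
\(X\) is a \emph{\(C'(1/6)\) complex} if each piece which lifts to the boundary of
an \(m\)-gon has fewer than \(m/6\) edges.

\begin{theorem}[\cite{Wis,Ago}] \label{thm:WA}
Let \(\Lambda\) be a group acting by combinatorial automorphisms on a simply
connected \(C'(1/6)\) complex, with finite vertex stabilizers and finitely many
orbits of cells. Then \(\Lambda\) is residually finite.
\end{theorem}

Since this theorem is most often quoted for free actions, let us recall why
freeness plays no role. The complex satisfies a linear isoperimetric inequality
and the action is proper and cocompact, so \(\Lambda\) is hyperbolic. The
quasiconvex walls constructed in~\cite{Wis} are permuted by all automorphisms of
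the complex, and the action of \(\Lambda\) on the dual CAT(0) cube complex is
proper and cocompact. (See~\cite{HruWis} for the general criteria,
and~\cite{ArzOsa} for the linear separation property of these walls.) By Agol's
theorem~\cite[Theorem~1.1 and Corollary~1.2]{Ago}, a hyperbolic group with such an
action\footnote{The action need not be faithful. One can always make it so by
fixing a vertex \(v\) of the cube complex and attaching a pendant edge at \(gv\)
for each \(g \in \Lambda\).} is virtually special, hence residually finite.

\section{Extensions with a common Cayley graph} \label{sec:extensions}

In this section \(G = K \rtimes \gen{a}\) is a semidirect product with
\(\gen{a}\) infinite cyclic, and \(b,z \in K\). For \(i \in \ZZ\) and
\(I \subseteq \ZZ\) we write
\[
b_i = a^i b a^{-i}, \quad z_i = a^i z a^{-i}, \quad
K_I = \gen{b_i, z_i \mid i \in I}, \quad V_I = \gen{z_i \mid i \in I},
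\]
and we set \(V = V_\ZZ\). We make the following assumptions:
\begin{enumerate}[label={\upshape (\roman*)}, leftmargin=2pc]
\item \label{h1} \(K = K_\ZZ\) and \(b \notin V\);
\item \label{h2} \(V\) is central in \(K\), and it is an elementary abelian
\(2\)-group with basis \((z_i)_{i \in \ZZ}\);
\item \label{h3} \(K_I \cap V = V_I\) for every finite interval
\(I \subseteq \ZZ\).
\end{enumerate}
Thus \(G\) is an extension with kernel \(V\) and quotient \(G/V\). The
corresponding split extension is
\begin{equation} \label{eq:H}
H = \bigl( (K/V) \times V \bigr) \rtimes \gen{a},
\end{equation}
where \(a\) acts diagonally. It maps onto
\(V \rtimes \gen{a} \cong (\ZZ/2) \wr \ZZ\). We also write \(b\) and \(z\) for the
elements \((bV,1)\) and \((1,z)\) of \(H\), so that
\[
S = \{ z, \ b, \ bz, \ a, \ za \}
\]
is a generating set with five elements in each of the groups \(G\) and \(H\).

\begin{proposition} \label{prop:cayley}
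Under assumptions \ref{h1}--\ref{h3}, the Cayley graphs of \(G\) and \(H\) with
respect to \(S\) are isomorphic.
\end{proposition}

\begin{proof}
For \(j \in \ZZ\) consider the subgroups
\[
L_j^+ = K_{(j,\infty)} V_{\ZZ \setminus \{j\}} \qquad \text{and} \qquad
L_j^- = K_{(-\infty,j)} V_{\ZZ \setminus \{j\}}
\]
of \(K\). Neither of them contains \(z_j\). Otherwise there would be
\(v \in V_{\ZZ \setminus \{j\}}\) and a finite interval \(I\) with \(j \notin I\)
such that \(z_j v \in K_I \cap V = V_I\), contrary to~\ref{h2}. Hence
\(\gen{L_j^\pm, z_j} = L_j^\pm \times \gen{z_j}\). Choose representatives for the
left cosets of this subgroup in \(K\), with \(1\) among them. Every \(k \in K\) is
then uniquely of the form \(t l z_j^\epsilon\), where \(t\) is a representative,
\(l \in L_j^\pm\), and \(\epsilon \in \ZZ/2\). Put \(\sigma_j^\pm(k) = \epsilon\).
The function \(\sigma_j^\pm\) vanishes on \(L_j^\pm\), and
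\begin{equation} \label{eq:sigma}
\sigma_j^\pm(kl) = \sigma_j^\pm(k) \quad \text{for } l \in L_j^\pm, \qquad
\sigma_j^\pm(kz_j) = \sigma_j^\pm(k) + 1 .
\end{equation}

For \(n \in \ZZ\) and \(k \in K\) define
\[
\lambda_n(k) = \prod_{j < n} z_j^{\sigma_j^+(k)} \cdot
\prod_{j \geq n} z_j^{\sigma_j^-(k)} \in V .
\]
The product is finite, for if \(k \in K_{[-m,m]}\) then \(k \in L_j^+\) for all
\(j < -m\) and \(k \in L_j^-\) for all \(j > m\). We have
\begin{align}
\lambda_n(kv) &= \lambda_n(k) v \quad \text{for } v \in V, \label{eq:l1} \\
\lambda_n(kb_n) &\in \lambda_n(k) \gen{z_n}, \label{eq:l2} \\
\lambda_{n+1}(k) &\in \lambda_n(k) \gen{z_n}. \label{eq:l3}
\end{align}
Indeed, \eqref{eq:l1} follows from~\eqref{eq:sigma} because \(z_i \in L_j^\pm\)
for \(i \neq j\). So does~\eqref{eq:l2}, because \(b_n \in L_j^+\) for \(j < n\)
and \(b_n \in L_j^-\) for \(j > n\). Finally, the products defining
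\(\lambda_n(k)\) and \(\lambda_{n+1}(k)\) differ at most in the factor with
\(j = n\), which gives~\eqref{eq:l3}.

Now consider the map
\[
\Phi \colon G \to H, \qquad k a^n \mapsto (kV, \lambda_n(k))\, a^n .
\]
By~\eqref{eq:l1} it sends each set \(kVa^n\) bijectively onto
\((\{kV\} \times V) a^n\), so it is a bijection. Let \(g = ka^n\). Then
\[
gz = kz_na^n, \qquad gb\gen{z} = kb_n\gen{z_n}a^n, \qquad
g\gen{z}a = k\gen{z_n}a^{n+1},
\]
and the analogous formulas hold in \(H\). Using \eqref{eq:l1}--\eqref{eq:l3} we
obtain
\[
\Phi(gz) = \Phi(g)z, \qquad \Phi(gb\gen{z}) = \Phi(g)b\gen{z}, \qquad
\Phi(g\gen{z}a) = \Phi(g)\gen{z}a .
\]
Therefore \(\Phi(gS) = \Phi(g)S\) for all \(g \in G\), as required.
\end{proof}

Condition~\ref{h3} forbids \(z_0\) to be a word in generators which all lie on one
side of \(0\). It does allow \(z_0\) to be a word in generators lying on both
sides of \(0\), and this is the freedom that we are going to use.

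\section{Finite quotients of amalgams} \label{sec:amalgams}

Throughout this section we fix finite groups \(A\) and \(A'\) with a common
subgroup \(C\), a subgroup \(Z \leq C\) which is central in both \(A\) and \(A'\),
and involutions \(x \in A \setminus C\) and \(y \in A' \setminus C\) such that
\begin{equation} \label{eq:malnormal}
C \cap xCx = Z = C \cap yCy .
\end{equation}
We put \(\Gamma = A *_C A'\) and
\begin{equation} \label{eq:Omega}
\Omega = A \cup A' \cup xA'x \cup yAy \subseteq \Gamma .
\end{equation}
The subgroup \(Z\) is central in \(\Gamma\) and acts trivially on the tree \(T\).

\begin{proposition} \label{prop:finite}
Let \(c_1, \dotsc, c_{20} \in C\), and suppose that the elements
\(c_1, c_2^{-1}, c_3, c_4^{-1}, \dotsc, c_{19}, c_{20}^{-1}\) lie in pairwise
distinct cosets of \(Z\). Then there is a homomorphism from \(\Gamma\) onto a
finite group which is injective on \(\Omega\) and whose kernel contains
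\[
r = x c_1 y c_2 \, x c_3 y c_4 \dotsm x c_{19} y c_{20} .
\]
\end{proposition}

\begin{proof}
The element \(r\) is cyclically reduced of length \(20\). Let \(\ell\) be its
axis.

\begin{claim} \label{claim:axis}
If \(g \in \Gamma\) and \(g\ell \cap \ell\) contains three consecutive edges, then
\(g \in \gen{r}Z\). In particular, \(g\ell = \ell\) and \(grg^{-1} = r\).
\end{claim}

\begin{proof}[Proof of the claim]
Extend \((c_k)\) to a \(20\)-periodic sequence indexed by \(\ZZ\). Let \(t_k = x\)
for odd \(k\) and \(t_k = y\) for even \(k\), and define \(p_k \in \Gamma\) for
all \(k \in \ZZ\) by \(p_1 = x\) and \(p_{k+1} = p_k c_k t_{k+1}\). Then
\(p_{k+20} = rp_k\), and the successive edges of \(\ell\) are the edges
\(e_k = p_k e\). The two neighbors of \(e_k\) on \(\ell\) are
\[
e_{k-1} = p_k t_k e \qquad \text{and} \qquad e_{k+1} = p_k c_k t_{k+1} e .
\]
Set \((q_k,d_k) = (p_k,c_k)\) for odd \(k\), and
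\((q_k,d_k) = (p_kc_k, c_k^{-1})\) for even \(k\). In both cases, the subpath of
\(\ell\) with three edges and middle edge \(e_k\) is, up to orientation,
\[
q_k \cdot (xe, \ e, \ d_k y e).
\]
Here \(xe\) meets \(e\) in the vertex with stabilizer \(A\), and \(d_k y e\) meets
\(e\) in the vertex with stabilizer \(A'\).

By assumption, \(g\) maps such a subpath with middle edge \(e_k\) onto one with
middle edge \(e_m\), for some \(k,m \in \ZZ\). Since the types of vertices are
preserved, the element \(h = q_m^{-1} g q_k\) satisfies
\[
he = e, \qquad hxe = xe, \qquad h d_k y e = d_m y e .
\]
The first two equalities give \(h \in C \cap xCx = Z\). Thus \(h\) acts trivially
on \(T\), and the third equality gives \(d_m^{-1} d_k \in C \cap yCy = Z\). By the
hypothesis of the proposition, \(m = k + 20i\) for some \(i \in \ZZ\). Hence
\(q_m = r^i q_k\) and \(g = q_m h q_k^{-1} = r^i h\).
\end{proof}

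Let \(N\) be the normal closure of \(r\) in \(\Gamma\).

\begin{claim} \label{claim:injective}
The quotient map \(\Gamma \to \Gamma/N\) is injective on \(\Omega\).
\end{claim}

\begin{proof}[Proof of the claim]
Let \(R\) be the set of weakly cyclically reduced conjugates of \(r^{\pm 1}\). It
is symmetrized, and its elements have length \(20\) or \(21\). If \(s \in R\) has
normal form \(u_1 \dotsm u_m\), then its axis passes through the edges
\(u_1 \dotsm u_i e\) for \(1 \leq i \leq m-1\), and \(s\) translates in the
direction of increasing \(i\). This is clear if \(m\) is even. If \(m\) is odd, it
follows by considering the cyclically reduced element
\(u_1^{-1} s u_1 = u_2 \dotsm u_{m-1} (u_m u_1)\).

Suppose that \(s,s' \in R\) have semi-reduced factorizations \(s = pq\) and
\(s' = pq'\) with \(|p| \geq 4\). Then \(s\) and \(s'\) have normal forms with the
same first three letters. Their axes therefore share three consecutive edges,
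along which \(s\) and \(s'\) translate in the same direction. Write
\(s = gr^{\pm 1}g^{-1}\) and \(s' = g'r^{\pm 1}g'^{-1}\), so that these axes are
\(g\ell\) and \(g'\ell\). Claim~\ref{claim:axis}, applied to \(g^{-1}g'\), shows
that \(s' = s^{\pm 1}\), and comparing directions we get \(s' = s\).

Thus every piece has length at most \(3 < 20/6\), and \(R\) satisfies \(C'(1/6)\).
By Theorem~\ref{thm:LS}, the nontrivial elements of \(N\) have length greater than
\(10\). Since \(|g^{-1}h| \leq 6\) for all \(g,h \in \Omega\), the claim follows.
\end{proof}

As \(\Omega\) is finite, it remains to prove that \(\Gamma/N\) is residually
finite. By Claim~\ref{claim:injective}, the normal subgroup \(N\) meets all
conjugates of \(A\) and \(A'\) trivially. It thus acts freely on \(T\), and it is
the fundamental group of the graph \(N \backslash T\). Let \(Y\) be the disjoint
union of the distinct lines of the form \(g\ell\), \(g \in \Gamma\). By
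Claim~\ref{claim:axis} and the equality \(N \cap Z = 1\), the stabilizer of
\(g\ell\) in \(N\) is \(\gen{grg^{-1}}\). Hence \(N \backslash Y\) is a disjoint
union of circles of length \(20\), and it comes with an immersion into
\(N \backslash T\). Let \(X\) be the complex obtained from \(N \backslash T\) by
attaching a \(20\)-gon along each of these circles. It is simply connected,
because the attaching maps represent all the conjugates of \(r\) up to conjugacy
in \(N\), and these conjugates generate \(N\).

Consider a piece of \(X\), and fix a lift \(\gamma\) of it to \(T\). The lifts of
the piece to \(N \backslash Y\) correspond bijectively to the lines \(g\ell\)
containing \(\gamma\). So \(\gamma\) lies on two distinct such lines, and it has
at most two edges by Claim~\ref{claim:axis}. Therefore \(X\) is a \(C'(1/6)\)
complex. The group \(\Gamma/N\) acts on \(X\) with two orbits of vertices, one
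orbit of edges, and one orbit of polygons, and its vertex stabilizers are
isomorphic to \(A\) or \(A'\). By Theorem~\ref{thm:WA}, it is residually finite.
\end{proof}

\section{Generic (locally finite)-by-cyclic groups} \label{sec:generic}

In this section we construct groups satisfying the assumptions of
Section~\ref{sec:extensions} by specifying the finite subgroups \(K_{[0,n]}\) one
after the other. The possible sequences of choices form a Polish space, and the
groups we want correspond to a comeager subset of it.

\subsection{Blocks} \label{sec:blocks}

Let \(n \geq 1\), and let \(P\) be a finite group with a distinguished generating
tuple of involutions \(b_0, \dotsc, b_n, z_0, \dotsc, z_n\). We write
\(P_{[i,j]}\) for the subgroup generated by those generators whose index lies in
\([i,j]\), and we set
\[
Z_P = \gen{z_0, \dotsc, z_n}, \qquad P^- = Z_P P_{[0,n-1]}, \qquad
P^+ = Z_P P_{[1,n]} .
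\]

\begin{definition} \label{def:block}
We call \(P\) an \emph{\(n\)-block} if the following conditions hold:
\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]
\item \label{b1} \(Z_P\) is central of order \(2^{n+1}\), and
\(1, b_0, \dotsc, b_n\) lie in pairwise distinct cosets of \(Z_P\);
\item \label{b2} the assignment \(b_i \mapsto b_{i+1}\), \(z_i \mapsto z_{i+1}\)
extends to an isomorphism from \(P_{[0,n-1]}\) onto \(P_{[1,n]}\);
\item \label{b3} \(z_0 \notin P_{[1,n]}\) and \(z_n \notin P_{[0,n-1]}\);
\item \label{b4} \(P^+ \cap b_0 P^+ b_0 = Z_P = P^- \cap b_n P^- b_n\).
\end{enumerate}
Two \(n\)-blocks are identified if there is an isomorphism between them which
respects the distinguished generators. An \((n+1)\)-block \(E\) \emph{extends}
\(P\) if there is such an isomorphism between \(E_{[0,n]}\) and \(P\).
\end{definition}

For example, \(\mathrm{Sym}(3) \times \gen{z_0} \times \gen{z_1}\) is a
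\(1\)-block, with \(b_0 = (1\,2)\) and \(b_1 = (2\,3)\).

To each \(n\)-block \(P\) we associate an amalgam as in
Section~\ref{sec:amalgams}. Let \(P^\sharp\) be a copy of \(P\) in which the
indices of all generators are raised by one. Adjoining a central involution to
each of the two copies, we form
\[
A = P \times \gen{z_{n+1}} \qquad \text{and} \qquad
A' = \gen{z_0} \times P^\sharp .
\]
By~\ref{b3}, the subgroups of \(A\) and \(A'\) generated by
\(b_1, \dotsc, b_n, z_0, \dotsc, z_{n+1}\) are, respectively,
\[
\gen{z_0} \times P_{[1,n]} \times \gen{z_{n+1}} \qquad \text{and} \qquad
\gen{z_0} \times P^\sharp_{[1,n]} \times \gen{z_{n+1}} .
\]
By~\ref{b2} we may identify them, matching generators with the same name. Call
this common subgroup \(C\), and put
\[
\Gamma_P = A *_C A', \qquad Z = \gen{z_0, \dotsc, z_{n+1}}, \qquad x = b_0,
\qquad y = b_{n+1} .
\]
Then~\eqref{eq:malnormal} holds by~\ref{b4}. As \(b_1 \in C \setminus Z\), neither
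\(x\) nor \(y\) normalizes \(C\). In particular \(x,y \notin C\), and \(C\) has
index at least \(3\) in both \(A\) and \(A'\). We denote by \(\Omega_P\) the
finite subset~\eqref{eq:Omega} of \(\Gamma_P\).

\begin{lemma} \label{lem:extension}
Let \(P\) be an \(n\)-block, and let \(\pi\) be a homomorphism from \(\Gamma_P\)
onto a finite group \(E\) which is injective on \(\Omega_P\). Then \(E\), with the
images of \(b_0, \dotsc, b_{n+1}, z_0, \dotsc, z_{n+1}\) as generators, is an
\((n+1)\)-block extending \(P\). In particular, every block has an extension.
\end{lemma}

\begin{proof}
The subgroup \(Z\) is central of order \(2^{n+2}\) in \(\Gamma_P\). The cosets
\(Z, b_0Z, \dotsc, b_{n+1}Z\) are contained in \(A \cup A'\) and are pairwise
distinct: for \(b_0Z\) and \(b_{n+1}Z\) this holds because \(b_0 \notin A'\), and
for all other pairs it follows from~\ref{b1} for \(P\). So \(E\)
satisfies~\ref{b1}.

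We have \(E_{[0,n]} = \pi(P)\) and \(E_{[1,n+1]} = \pi(P^\sharp)\). Since \(\pi\)
is injective on \(A\) and on \(A'\), this gives \ref{b2} and~\ref{b3}, and it
shows that \(E_{[0,n]}\) is a copy of \(P\).

As for~\ref{b4}, notice that \(E^+ = \pi(A')\). An element of \(A' \cap xA'x\)
fixes both ends of the path in \(T\) formed by \(e\) and \(xe\), so it lies in
\(C \cap xCx = Z\). Because \(\pi\) is injective on \(A' \cup xA'x\), we get
\[
\pi(A') \cap \pi(xA'x) = \pi(A' \cap xA'x) = \pi(Z) = Z_E .
\]
The same argument applies to \(E^- = \pi(A)\) and \(y\). The last assertion
follows from the residual finiteness of \(\Gamma_P\).
\end{proof}

Let \(\XX\) be the set of all sequences \(\bP = (P_n)_{n \geq 1}\) such that
\(P_n\) is an \(n\)-block and \(P_{n+1}\) extends \(P_n\) for all \(n\). It is a
nonempty closed subset of a product of countable discrete spaces, so it is a
Polish space. Each term of such a sequence determines the earlier ones, hence the
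sets
\[
[P] = \set{\bP \in \XX}{P_n = P},
\]
for \(n \geq 1\) and \(P\) an \(n\)-block, form a basis of \(\XX\). If \([P]\) is
nonempty and \(E\) extends \(P\), then \([E]\) is a nonempty subset of \([P]\) by
Lemma~\ref{lem:extension}.

Fix \(\bP \in \XX\), and let \(w\) be a word in the letters \(b_i,z_i\) for
\(i \in \ZZ\). Translate all its indices by the same amount so that they lie in
some interval \([0,n]\), and evaluate the result in \(P_n\). By~\ref{b2} and the
definition of extension, whether the value is trivial depends neither on the
translation nor on \(n\). Declaring \(w\) to be trivial when this value is trivial
defines a group \(K = K_{\bP}\), which is the increasing union of its subgroups
\(K_{[-n,n]} \cong P_{2n}\). In particular, \(K\) is locally finite. Raising all
indices by one is an automorphism of \(K\), and we let
\[
G_{\bP} = K_{\bP} \rtimes \gen{a}
\]
be the corresponding semidirect product with \(\ZZ\). With \(b = b_0\) and
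\(z = z_0\), the notation agrees with that of Section~\ref{sec:extensions}.

\begin{lemma} \label{lem:assumptions}
For every \(\bP \in \XX\), the group \(G_{\bP}\) satisfies assumptions
\ref{h1}--\ref{h3} of Section~\ref{sec:extensions}.
\end{lemma}

\begin{proof}
Assumptions \ref{h1} and~\ref{h2} follow from the construction and
from~\ref{b1}. For~\ref{h3}, let \(1 \neq v \in K_{[m,n]} \cap V\), and let \(i\)
be the least index such that \(z_i\) occurs in \(v\). If \(i < m\), then
\(z_i \in K_{[i+1,j]}\) for all large \(j\), which contradicts~\ref{b3} for
\(P_{j-i}\). So \(i \geq m\). Symmetrically, the greatest index occurring in \(v\)
is at most \(n\), and hence \(v \in V_{[m,n]}\).
\end{proof}

We denote by \(H_{\bP}\) the group associated with \(G_{\bP}\) in~\eqref{eq:H}. It
is again finitely generated and (locally finite)-by-cyclic.

\subsection{Bounded generation} \label{sec:bg}

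\begin{theorem} \label{thm:main}
For comeager many \(\bP \in \XX\), the finitely generated (locally
finite)-by-cyclic groups \(G_{\bP}\) and \(H_{\bP}\) have the following
properties:
\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]
\item \label{m1} \(G_{\bP}\) and \(H_{\bP}\) have isomorphic Cayley graphs;
\item \label{m2} \(G_{\bP}\) is a product of \(41\) cyclic subgroups;
\item \label{m3} \(H_{\bP}\) maps onto \((\ZZ/2) \wr \ZZ\), and it is not
boundedly generated.
\end{enumerate}
In particular, bounded generation is not a quasi-isometry invariant of finitely
generated elementary amenable groups.
\end{theorem}

The only missing ingredient is the next lemma.

\begin{lemma} \label{lem:forty}
Let \(P\) be an \(n\)-block with \(n \geq 20\), and let \(w \in P_{[1,n]}\). Then
\(P\) has an extension in which \(w = b_{i_1} \dotsm b_{i_{40}}\) for some
\(i_1, \dotsc, i_{40} \in [0,n+1]\).
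\end{lemma}

\begin{proof}
We work in \(\Gamma_P\). The twenty cosets \(wb_1Z, \dotsc, wb_{20}Z\) are
distinct, so there is \(j \in [1,20]\) such that \(wb_jZ\) differs from each of
\(b_1Z, \dotsc, b_{19}Z\). Put \(c_k = b_k\) for \(1 \leq k \leq 19\) and
\(c_{20} = b_jw^{-1}\). These elements lie in \(C\), and since the \(b_k\) are
involutions they satisfy the hypothesis of Proposition~\ref{prop:finite}. By
Lemma~\ref{lem:extension}, the finite quotient of \(\Gamma_P\) given by that
proposition is a block extending \(P\). In this block the relation \(r = 1\) reads
\[
w = b_0 b_1 b_{n+1} b_2 \cdot b_0 b_3 b_{n+1} b_4 \dotsm b_0 b_{19} b_{n+1} b_j ,
\]
and the right-hand side has \(40\) letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Property~\ref{m1} holds for all \(\bP\) by Lemma~\ref{lem:assumptions} and
Proposition~\ref{prop:cayley}, and property~\ref{m3} holds for all \(\bP\)
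by~\eqref{eq:H} and Lemma~\ref{lem:lamplighter}.

Given a word \(w\) in the letters \(b_i,z_i\) with \(i \geq 1\), let \(U_w\) be
the set of all \(\bP \in \XX\) such that \(w\) is equal in \(K_{\bP}\) to some
product \(b_{i_1} \dotsm b_{i_{40}}\). Each such equality is decided by a single
term of \(\bP\), so \(U_w\) is open. Every nonempty open set contains a nonempty
set \([P]\), where \(P\) is an \(n\)-block with \(n \geq 20\) and \(n\) exceeds
all indices in \(w\). Thus \(U_w\) is dense by Lemma~\ref{lem:forty}, and
\(\bigcap_w U_w\) is comeager.

Let \(\bP \in \bigcap_w U_w\). Conjugating by powers of \(a\), we see that every
element of \(K_{\bP}\) has the form \(b_{i_1} \dotsm b_{i_{40}}\). Hence every
element of \(G_{\bP}\) has the form
\[
b_{i_1} \dotsm b_{i_{40}} a^m =
a^{m_0} \, b \, a^{m_1} \, b \, a^{m_2} \dotsm b \, a^{m_{40}}
\]
for suitable integers \(m_0, \dotsc, m_{40}\). Since \(b\) is an involution, we
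have \(ba^kb = (bab)^k\) for all \(k\). Grouping the \(40\) occurrences of \(b\)
in consecutive pairs, we obtain
\[
G_{\bP} = \gen{a} \gen{bab} \gen{a} \gen{bab} \dotsm \gen{bab} \gen{a},
\]
with \(21\) factors \(\gen{a}\) and \(20\) factors \(\gen{bab}\). This
proves~\ref{m2}. The last assertion follows from the Baire category theorem.
\end{proof}

\begin{remark}
The conditions in Definition~\ref{def:block} and the conclusion of
Lemma~\ref{lem:forty} can be checked by a finite computation. Searching through
finite groups at each step, one therefore finds a computable sequence
\(\bP \in \bigcap_w U_w\). For this sequence, both \(G_{\bP}\) and \(H_{\bP}\)
have solvable word problem.
\end{remark}

The boundedly generated groups in Theorem~\ref{thm:main} are not virtually
solvable. The next proposition shows that, for (locally finite)-by-cyclic groups,
this cannot be avoided. It says nothing about solvable groups of larger Hirsch
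length.

\begin{proposition}
If \(M\) is locally finite and \(\Lambda = M \rtimes \ZZ\) is boundedly generated
and virtually solvable, then \(M\) is finite.
\end{proposition}

\begin{proof}
We use the standard fact that bounded generation passes to subgroups of finite
index. It allows us to assume that \(M\) is solvable, and we argue by induction on
its derived length. Since \(\Lambda\) is finitely generated, \(W = M/[M,M]\) is a
finitely generated \(\ZZ[t^{\pm 1}]\)-module. Being a torsion group, it has finite
exponent. If \(W\) were infinite, then so would be \(W/pW\) for some prime \(p\).
As a finitely generated infinite module over the principal ideal domain
\(\mathbb{F}_p[t^{\pm 1}]\), the latter would map onto a free module of rank one.
Then \(\Lambda\) would map onto \((\ZZ/p) \wr \ZZ\), contradicting
Lemma~\ref{lem:lamplighter}. So \(W\) is finite, and the inductive hypothesis
applies to the finite index subgroup \([M,M] \rtimes \ZZ\).
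\end{proof}

\subsection{The number of quasi-isometry classes} \label{sec:classes}

To tell the groups \(G_{\bP}\) apart we use a quantitative form of the fact that
they have asymptotic dimension one. Given an integer \(\rho \geq 1\), the
\emph{\(\rho\)-components} of a subset of a metric space are the classes of the
equivalence relation on that subset generated by the pairs at distance at most
\(\rho\). Equip \(G_{\bP}\) with the word metric given by \(S\), and let
\(D_{\bP}(\rho)\) be the least \(D\) such that \(G_{\bP}\) can be partitioned into
two sets all of whose \(\rho\)-components have at most \(D\) elements. We have
\begin{equation} \label{eq:upper}
D_{\bP}(\rho) \leq \rho \, |P_{3\rho}| .
\end{equation}
To see this, partition the elements \(ka^n\) according to the parity of
\(\lfloor n/\rho \rfloor\). On a \(\rho\)-component, the exponent \(n\) stays in
an interval \(I\) with \(\rho\) elements, and \(k\) stays in a single left coset
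of \(K_J\), where \(J\) is the \(\rho\)-neighborhood of \(I\) in \(\ZZ\).

The lower bound comes from the familiar counting argument which shows that finite
graphs of large girth have poor asymptotic dimension properties
(compare~\cite{Wil}).

\begin{lemma} \label{lem:lower}
For every \(n\)-block \(P\) there is \(\rho \geq 1\) with the following property.
For every \(D \in \NN\), the block \(P\) has an extension \(E\) such that
\(D_{\bP}(\rho) > D\) for all \(\bP \in [E]\).
\end{lemma}

\begin{proof}
Let \(B_m\) be the ball of radius \(m\) about the identity in \(\Gamma_P\), with
respect to the generators \(b_i,z_i\) for \(0 \leq i \leq n+1\). As \(C\) has
index at least \(3\) in both factors, \(\Gamma_P\) contains a nonabelian free
group. By F{\o}lner's criterion there is \(\varepsilon > 0\) with
\(|UB_1| \geq (1+\varepsilon)|U|\) for all finite \(U \subseteq \Gamma_P\).
Iterating, we find \(m \geq 1\) such that \(|UB_m| \geq 3|U|\) for all finite
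\(U\). Put \(\rho = 2m(2n+3)\).

Given \(D\), use residual finiteness to choose a homomorphism \(\pi\) from
\(\Gamma_P\) onto a finite group \(E\) which is injective on
\(\Omega_P \cup B_{2mD+m}\). By Lemma~\ref{lem:extension}, \(E\) is a block
extending \(P\). Let \(\bP \in [E]\), and identify \(E\) with
\(K_{[0,n+1]} \leq G_{\bP}\). The distinguished generators of \(E\) have length at
most \(2n+3\) in \(G_{\bP}\).

Suppose that some partition witnesses \(D_{\bP}(\rho) \leq D\). One of its two
parts contains at least half of \(E\). Let \(U_1, \dotsc, U_k\) be the
\(2m\)-components of the intersection of this part with \(E\), computed in the
word metric of \(E\). Each \(U_i\) lies in a single \(\rho\)-component in
\(G_{\bP}\), so it has at most \(D\) elements. It is therefore a left translate of
the image of a subset of \(B_{2mD}\). By the choice of \(m\) and \(\pi\), we get
\(|U_i \pi(B_m)| \geq 3|U_i|\). The sets \(U_i \pi(B_m)\) are pairwise disjoint,
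whence \(|E| \geq 3 \sum_i |U_i| \geq 3|E|/2\), a contradiction.
\end{proof}

\begin{theorem} \label{thm:continuum}
There are continuum many sequences \(\bP \in \XX\) which satisfy
\ref{m1}--\ref{m3} of Theorem~\ref{thm:main} and for which the groups \(G_{\bP}\)
are pairwise not quasi-isometric.
\end{theorem}

\begin{proof}
For each integer \(c \geq 1\), let
\[
M_c = \set{(\bP,\bQ) \in \XX^2}{D_{\bP}(\rho) \leq c\, D_{\bQ}(c\rho)
\text{ for all } \rho \geq 1}.
\]
A quasi-isometry \(G_{\bP} \to G_{\bQ}\) is \(c\)-Lipschitz and at most
\(c\)-to-one for some \(c\). Pulling partitions back along it, we see that
\((\bP,\bQ) \in M_c\).

We claim that each \(M_c\) is nowhere dense. Let \([P] \times [Q]\) be a nonempty
basic open set, and let \(\rho\) be given by Lemma~\ref{lem:lower} for \(P\).
Shrinking \([Q]\), we may assume that \(Q\) is an \(m\)-block with
\(m \geq 3c\rho\). Then \(D_{\bQ}(c\rho) \leq c\rho|Q|\) for all \(\bQ \in [Q]\),
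by~\eqref{eq:upper}. Apply Lemma~\ref{lem:lower} with \(D = c^2\rho|Q|\) to get an
extension \(E\) of \(P\). The set \([E] \times [Q]\) is a nonempty open subset of
\([P] \times [Q]\) disjoint from \(M_c\), which proves the claim.

It follows that the set of pairs \((\bP,\bQ)\) for which \(G_{\bP}\) and
\(G_{\bQ}\) are quasi-isometric is meager in \(\XX^2\). Since this set contains
the diagonal, \(\XX\) has no isolated points. By the theorem of Mycielski and
Kuratowski~\cite[Theorem~19.1]{Kec}, the comeager subset of \(\XX\) given by
Theorem~\ref{thm:main} contains a Cantor set no two distinct points of which form
such a pair.
\end{proof}

\end{document}
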